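# Gradient Scaling Precedes the Inertial Range in Burgers Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Navier–Stokes turbulence suggest that moments of velocity gradients reach their asymptotic scaling at Reynolds numbers too low for an inertial range. We prove a quantitative form of this statement for stationary, randomly kicked, potential Burgers turbulence in every dimension. For each integer $n\ge2$, the compensated gradient moment of order $n$ equals an explicit number times the *infinite-Reynolds-number* amplitude of the structure function of order $2n-1$, up to an error $O(Re^{-1}\ln Re)$. In contrast, the smallest error of the third-order inertial-range law, over all scales, is asymptotic to a positive constant times $Re^{-2/3}$. An accuracy $\delta$ is therefore reached by the gradients at $Re=O(\delta^{-1}\ln\delta^{-1})$, and by the inertial range only at $Re$ of order $\delta^{-3/2}$. No assumption is made on the number or shape of the shocks. The Navier–Stokes case remains open.

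## 1. Introduction

### 1.1 Motivation and Previous Work

Intermittency can be measured through velocity increments or through velocity gradients. Let $\delta_r{\bf u}={\bf u}({\bf x}+r{\bf e})-{\bf u}({\bf x})$, with ${\bf e}$ a unit vector, and let $\delta_ru={\bf e}\cdot\delta_r{\bf u}$. One expects

$$
S_p(r)=\overline{|\delta_ru|^p}\sim r^{\zeta_p},\qquad M_n=\overline{|{\bf e}\cdot\nabla{\bf u}\cdot{\bf e}|^n}\sim Re^{\rho_n}, \tag{1}
$$

where the first relation refers to the inertial range. The theories of Nelkin [1] and of Yakhot and Sreenivasan [2] express $\rho_n$ through $\zeta_p$. Schumacher, Sreenivasan and Yakhot [3] found in finely resolved simulations that $M_n$ follows power laws close to the predicted ones in flows that have no inertial range. They proposed that the gradients become asymptotic long before the increments do.

Later simulations and theories supported this proposal [4, 5, 6]. Buaria [7], using data at higher Reynolds numbers, has recently argued that the low-Reynolds-number power laws are only transitional. The disagreement concerns the size of finite-Reynolds-number corrections. We know of no stationary turbulent flow for which a rate of decay of these corrections has been proved at all orders.

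The Burgers equation is the natural place to seek such a proof. Its gradient exponents are anomalous, $\rho_n=n-1$. They have been seen in forced simulations [8], and values close to them occur in supersonic turbulence [9]. Matched asymptotics relates the gradient statistics to the shock strengths [10]. For white-in-time forcing in any dimension, Boritchev [11] proved upper and lower bounds with these exponents. The constants in the two bounds differ, so they do not show that the compensated moments converge.

The closest earlier work is that of Chakraborty, Frisch, Pauls and Ray [12]. They considered the decaying one-dimensional flow with initial velocity $\sin x$, at a time when it has one mature shock. Using steepest descent and high-precision computation, they found relative corrections of order $1/Re$ to the gradient moments. They also gave a qualitative reason for the finding of [3]: gradient scaling needs one large parameter, whereas an inertial range needs two. Their expansion does not cover a forced flow, in which shocks continually form and merge.

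Here we treat a forced, stationary flow in any dimension. We determine how fast the third-order inertial-range law is approached (Sec. 2), and we show that all gradient moments of integer order $n\geq2$ converge faster (Sec. 3). The second result rests on an observation that avoids any analysis of individual shock layers. The time-averaged gradient moments can be written as functionals of the velocity *potential* that do not contain the viscosity and are Lipschitz in the uniform norm. The scope of the results is discussed in Sec. 4.

### 1.2 The Flow and the Main Results

We consider ${\bf u}=\nabla\phi$ on the unit torus $\mathbb T^d$, $d\ge1$, driven by random kicks [13, 14]:

$$
\partial_t\phi+\tfrac12|\nabla\phi|^2=\nu\Delta\phi+\sum_{k\in\mathbb Z}F_k({\bf x})\,\delta(t-k),\qquad F_k=\sum_{i=1}^{q}\xi_k^iV_i . \tag{2}
$$

The $V_i$ are smooth, and $(V_1,\dots,V_q)$ embeds the torus in $\mathbb R^q$. The $\xi_k^i$ are independent and identically distributed. They have zero mean, a bounded density, and a bounded support containing $0$. An example is given by the modes $\cos2\pi x_j$ and $\sin2\pi x_j$ with coefficients uniform in $[-1,1]$.

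We write $\phi^\nu$ for a statistically stationary solution, and $\phi^0$ for the stationary inviscid solution driven by the same kicks. An overbar denotes the average over space, one period between kicks, the kicks, and the direction ${\bf e}$. We take $\nu\le1/4$ and set

$$
Re=1/\nu,\qquad \ell=\nu\ln(1/\nu)=Re^{-1}\ln Re .
$$

Constants $c,C$, and those implied by $O(\cdot)$, may depend on $d$, the forcing and the order of the moment. They never depend on $\nu$ or $r$. Let $S_p^0$ be the structure functions of the inviscid flow, and let $\kappa_p$ be the average of $|e_1|^p$ over the unit sphere.

**Theorem 1 (gradients).** *For $p>1$ the inertial-range amplitude $A_p=\lim_{r\to0}S_p^0(r)/r$ exists and is finite and positive. For $n=2$ and for every real $n\ge3$,*

$$
Re^{1-n}M_n=\beta_nA_{2n-1}+O(Re^{-1}\ln Re),\qquad \beta_n=\frac{\Gamma(n)^2}{2^{n-1}\Gamma(2n)} . \tag{3}
$$

*In particular, $\log_2[M_n(2Re)/M_n(Re)]=n-1+O(Re^{-1}\ln Re)$. For the dissipation ${\cal E}=\nu|\nabla{\bf u}|^2$, and $n=1$ or $n\ge3/2$,*

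$$
Re^{1-n}\,\overline{{\cal E}^n}=\beta_{2n}A_{4n-1}/\kappa_{4n}+O(Re^{-1}\ln Re). \tag{4}
$$

The numbers $\beta_2=1/12$, $\beta_3=1/120,\dots$ do not depend on the dimension or on the forcing.

To test for an inertial range we use the third-order moments

$$
Y_L=\overline{(\delta_ru)^3},\qquad Y=\overline{\delta_ru\,|\delta_r{\bf u}|^2},\qquad T=\overline{\delta_ru\,(|{\bf u}|^2+|{\bf u}'|^2)},
$$

where a prime on a field denotes its value at ${\bf x}+r{\bf e}$. Let $\epsilon=\frac12\mathbb E\int|\nabla F_k|^2$ be the energy injection rate. The analogue of Kolmogorov's four-fifths law is $T=-4\epsilon r/d$. For $d=1$ we have $Y_L=Y=3T$, and this is the familiar law $Y_L=-12\epsilon r$. We define its relative error $D$ by

$$
T(r)=-\frac4d\,\epsilon r\,[1-D(r)] . \tag{5}
$$

**Theorem 2 (increments).** *There are constants $a,b>0$, given in (16), such that as $Re\to\infty$*

$$
\inf_{0<r\le1/2}D(r)=\big(3+o(1)\big)\,a^{1/3}(b/2)^{2/3}Re^{-2/3}. \tag{6}
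$$

*Moreover, there are $R,r_0,c>0$ with the following property. If $R\ell\le r\le r_0$, then somewhere in $[r,4r]$ the logarithmic slope of $Y_L$ or of $Y$ differs from $1$ by at least $c\,Re^{-2/3}$. For $r\le R\ell$ and large $Re$, one has $D(r)\ge c/\ln Re$.*

Thus, for a small tolerance $\delta$, there is a range

$$
C\delta^{-1}\ln\delta^{-1}\le Re\le c\,\delta^{-3/2}
$$

in which the gradient exponents and amplitudes of any fixed set of these orders are correct to within $\delta$, while the third-order law holds to within $\delta$ at no scale. The ratio of the two ends of this range diverges as $\delta\to0$.

### 1.3 Theoretical Basis

We call a potential *admissible* if $|\nabla\phi|\le K$ and $\nabla^2\phi\le KI$. For $\nu>0$ we also require that $\phi\in C^2$ and $\nabla^2\phi\ge-(K/\nu)I$. The constant $K\geq1$ is fixed below.

The unforced evolution from $\phi_0$ is given by the Hopf–Cole and Hopf–Lax formulae. With ${\cal A}=\frac t2|{\bf v}|^2+\phi_0({\bf x}-t{\bf v})$, they read

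$$
\phi^\nu=-2\nu\ln\Big[\Big(\frac t{4\pi\nu}\Big)^{d/2}\int_{\mathbb R^d} e^{-{\cal A}/2\nu}d{\bf v}\Big],\qquad \phi^0=\min_{\bf v}{\cal A}. \tag{7}
$$

Both evolutions preserve order and commute with the addition of constants. Hence they do not increase distances in the seminorm $\|\phi\|_*=\min_c\|\phi-c\|_\infty$.

Let $\langle\cdot\rangle$ and ${\rm Cov}$ refer to the probability density proportional to $e^{-{\cal A}/2\nu}$. We differentiate (7), holding either ${\bf v}$ or ${\bf y}={\bf x}-t{\bf v}$ fixed, and find

$$
\begin{aligned}
&\nabla\phi^\nu=\langle\nabla\phi_0\rangle,\qquad \partial_t\phi^\nu=d\nu/t-\tfrac12\langle|{\bf v}|^2\rangle,\\
&\nabla^2\phi^\nu=\langle\nabla^2\phi_0\rangle-\frac{{\rm Cov}(\nabla\phi_0)}{2\nu}=\frac It-\frac{{\rm Cov}({\bf v})}{2\nu}.
\end{aligned}\tag{8}
$$

Integration by parts in ${\bf v}$ gives $\langle|{\bf v}|^2\rangle=\langle{\bf v}\cdot\nabla\phi_0\rangle+2d\nu/t$. Therefore

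$$
\langle|{\bf v}|^2\rangle\le\|\nabla\phi_0\|_\infty^2+4d\nu/t . \tag{9}
$$

For any continuous data, the last form in (8) gives $\nabla^2\phi\le I$ at $t=1$. This also holds for $\nu=0$. Periodicity then implies $|\partial_i\phi|\le1$. Since the kicks are bounded in $C^2$, the first two admissibility conditions hold after every kick. The third follows one period later from (8) and (9).

We can therefore fix $K$, depending only on $d$ and the forcing, so that the stationary potentials are admissible after each kick. The dynamics modulo constants takes place in a compact set, so a stationary state exists.

For admissible data and $0<t\le1$,

$$
|{\bf u}|\le K,\qquad\nabla^2\phi\le KI,\qquad\nu|\nabla^2\phi^\nu|\le C,\qquad\int|\nabla^2\phi|\,d{\bf x}\le C. \tag{10}
$$

The last bound holds because $KI-\nabla^2\phi$ is nonnegative and its trace has mean $dK$. For $\nu=0$ it is a bound on the total variation of a measure.

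We also need control in space and time jointly. Let ${\cal C}$ be the convex set of functions on $\mathbb T^d\times[\nu,1]$ whose space-time gradient is bounded by $\Lambda$ and whose space-time Hessian is at most $\Lambda I$.

**Lemma 1.** *There is $\Lambda=\Lambda(K,d)$ such that, for admissible data, $\tilde\phi=\phi^\nu+d\nu\ln t$ and $\phi^0$ belong to ${\cal C}$. In addition, $\nabla^2\phi^0\le K(1+Kt)^{-1}I$.*

*Proof.* Up to a constant, $\tilde\phi=-2\nu\ln\int e^{-{\cal A}/2\nu}d{\bf v}$. Its second derivative in a space-time direction $({\bf z},\tau)$ is the mean of the second derivative of ${\cal A}$, minus a variance divided by $2\nu$. It is thus at most $K\langle|{\bf z}-\tau{\bf v}|^2\rangle$. By (8) and (9), this quantity and the gradient of $\tilde\phi$ are bounded for $t\ge\nu$.

The minimum in (7) can be restricted to $|{\bf v}|\le2K$. So $\phi^0$ is a minimum of functions that obey the required bounds, for all $t\ge0$.

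Finally, let ${\bf y}$ be a minimizer for ${\bf x}$. Using ${\bf y}\pm{\bf z}/(1+Kt)$ as competitors for ${\bf x}\pm{\bf z}$ bounds the second difference of $\phi^0$ by $K|{\bf z}|^2/(1+Kt)$. ∎

By (10), the inviscid velocity has bounded variation. We use the following standard facts [15, 16]. At each time, the points where $\phi^0$ is not differentiable form a rectifiable shock set $J$, up to a set of zero $(d-1)$-dimensional measure. Across $J$, in the direction of its normal ${\bf N}$, the velocity jumps by $-s{\bf N}$ with $s>0$. The part of the measure $\partial_{\bf e}{\bf u}$ carried by $J$ is $-s{\bf N}({\bf N}\cdot{\bf e})\,d\sigma$, where $\sigma$ is surface measure. At $|\partial_{\bf e}{\bf u}|$-almost every point, ${\bf u}$ has one-sided limits along ${\bf e}$. They coincide off $J$ and are the two shock states on $J$.

By Fubini's theorem, for any bounded function $\Xi$,

$$
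\int\Xi({\bf x})\,\frac{\delta_r{\bf u}}r\,d{\bf x}=\int\Big[\int_0^1\Xi({\bf y}-\theta r{\bf e})\,d\theta\Big]\,\partial_{\bf e}{\bf u}(d{\bf y}). \tag{11}
$$

We take two results from Iturriaga, Khanin and Zhang [14] (theorem 1 and proposition 5.2 of the arXiv version). Our forcing satisfies their assumptions 2, 4 and 5 and their embedding condition. Both results concern $\nu=0$.

* **(I)** There are a constant $\lambda>0$ and an almost surely finite $m_1$ such that, for all integers $m>m_1$, every solution started from continuous data at time $-m$ is within $e^{-\lambda m}$ of $\phi^0$ at time $0$, in $\|\cdot\|_*$.
* **(II)** There are a random point ${\bf x}_*$ and an almost surely finite $m_2$ such that every action-minimizing path of $\phi^0$ that ends at a time $t\ge m_2$ lies within distance $1/4$ of ${\bf x}_*$ at time $0$.

### 1.4 Viscous and Inviscid Potentials

On a bounded time interval, the rate $\nu\ln(1/\nu)$ for potentials is due to Chaintron and Daudin [17] and to Cirant and Goffi [18]. We need a version for kicks, with the dependence on time made explicit.

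**Lemma 2.** *Start the viscous and inviscid equations from the same admissible potential. During the first $m\geq1$ periods, the difference $w$ of the viscous and inviscid solutions satisfies $|w|\le C(\nu m+\ell)$.*

*Proof.* The kicks do not change $w$. Consider one period, and write (7) in the variable ${\bf y}$.

Suppose first that both evolutions start from the inviscid potential $\phi_0$ at the beginning of this period. If ${\bf y}_*$ is a minimizer, then
$${\cal A}\le\phi^0+\tfrac12(K+1/t)|{\bf y}-{\bf y}_*|^2 .$$
Gaussian integration gives $\phi^\nu\le\phi^0+d\nu\ln(1+Kt)$. Since the evolution preserves order, iteration yields $w\le C\nu m$.

For the lower bound, set $Z(t)=\int_{\mathbb T^d}e^{-w/2\nu}d{\bf x}$. Measuring time from the beginning of a period, (7) and periodicity give

$$
Z(t)=\int_{\mathbb T^d}d{\bf y}\,e^{-w({\bf y},0)/2\nu}\int_{\mathbb R^d}\frac{e^{-U/2\nu}}{(4\pi\nu t)^{d/2}}\,d{\bf x},\qquad U=\frac{|{\bf x}-{\bf y}|^2}{2t}+\phi^0({\bf y},0)-\phi^0({\bf x},t).
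$$

Here $U\ge0$ by (7). By Lemma 1, the Hessian of $U$ in ${\bf x}$ is at least $I/[t(1+Kt)]$. The inner integral is therefore at most $(1+Kt)^{d/2}$. Hence $Z\le(1+K)^{dm/2}$ during the first $m$ periods.

Since $w$ is $2K$-Lipschitz, integration over a ball of radius $\nu$ gives $Z\ge c\,\nu^de^{-\min w/2\nu}$. Taking logarithms completes the proof. ∎

**Lemma 3.** *The stationary potentials satisfy*

$$
\mathbb E\sup_{0\le t\le1}\|\phi^\nu(t)-\phi^0(t)\|_*\le C\ell . \tag{12}
$$

*Proof.* Divide the past into blocks of $m=\lceil\lambda^{-1}\ln(1/\nu)\rceil+m_0$ periods. Call a block good if the inviscid evolution across it brings any two continuous potentials to within $2\nu$ of each other in $\|\cdot\|_*$. This event depends only on the kicks inside the block. By (I), it has probability at least $1/2$ if the constant $m_0$ is large enough.

Let the most recent good block be the $j$th one back. By independence, $\mathbb Ej\le2$. Start an inviscid solution from $\phi^\nu$ at time $-jm$. On $[0,1]$ it is within $2\nu$ of $\phi^0$. By Lemma 2, which holds for every realization, it is also within $C(\nu jm+\ell)$ of $\phi^\nu$. Taking expectations gives (12). ∎

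## 2. Moments of Velocity Increments

### 2.1 Inertial-Range Amplitudes

Define the shock moments of the inviscid flow by

$$
\Sigma_p=\mathbb E\int_0^1dt\int_Js^p\,d\sigma .
$$

They are finite for $p\ge1$ by (10). Let $Q=\overline{|\delta_r{\bf u}|^2}$, and let $Q^0$ be its inviscid counterpart.

Apply (11) with $\Xi=|\delta_ru|^{p-1}{\rm sgn}(\delta_ru)$, and then with the components of $\delta_r{\bf u}$. As $r\to0$, the square bracket tends to zero off $J$. On $J$ it tends to the same function of the jump. Dominated convergence gives, for $p>1$,

$$
A_p=\kappa_{p+1}\Sigma_p,\qquad \lim_{r\to0}Q^0(r)/r=\kappa_1\Sigma_2 . \tag{13}
$$

These amplitudes are positive because of the topological shocks described in [19]. To see this, choose an integer $m$ such that $m_2\le m$ with positive probability. On this event, let $m<t<m+1$.

Suppose that $\phi^0(\cdot,t)$ is differentiable at every point of a closed line parallel to the first axis. Then ${\bf u}$ is continuous on this line. Each of its points is the end of a unique minimizing path, whose final velocity is ${\bf u}$. The position ${\bf X}({\bf x})$ of this path at time $0$ is thus continuous. Lifted to $\mathbb R^d$, it obeys ${\bf X}({\bf x}+{\bf e}_1)={\bf X}({\bf x})+{\bf e}_1$. Its first coordinate therefore takes every value modulo $1$, which contradicts (II).

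Almost every such line consequently meets $J$, so $\sigma(J)\ge1$. By stationarity, $\Sigma_p>0$. This proves the first assertion of Theorem 1.

### 2.2 Test of the Third-Order Law

Finite-Reynolds-number corrections to the four-fifths law are usually estimated from the Kármán–Howarth equation together with a model for the second-order moment [20, 21]. We follow this route, but here that moment can be controlled without a model.

For the moment, do not average over ${\bf e}$, and put ${\bf r}=r{\bf e}$. Between kicks, (2) gives

$$
\partial_t\int{\bf u}\cdot{\bf u}'=\tfrac12\nabla_{\bf r}\cdot\int\big({\bf u}'|{\bf u}|^2-{\bf u}|{\bf u}'|^2\big)-\nu\Delta_{\bf r}\int|\delta_r{\bf u}|^2 .
$$

A kick increases the expectation of $\int{\bf u}\cdot{\bf u}'$ by $B({\bf r})=\mathbb E\int\nabla F_k\cdot\nabla F_k'$, and $B(0)=2\epsilon$. In the stationary state the net change over one period vanishes. Integrating this balance over the ball of radius $r$, we obtain

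$$
D(r)=1-\frac{\hat B(r)}{B(0)}+\frac{d\,\nu}{2\epsilon r}\frac{dQ}{dr}, \tag{14}
$$

where $\hat B(r)$ is the mean of $B$ over the ball.

Two properties of $Q$ are needed. First, with $w=\phi^\nu-\phi^0$,

$$
Q-Q^0=-\overline{\delta_rw\;\delta_r\Delta(\phi^\nu+\phi^0)}=O(\ell)
$$

by (10) and (12). Second, integration by parts gives

$$
\frac{d^2Q}{dr^2}=2\,\overline{\partial_{\bf e}^2\phi\;\Delta\phi'}=2\,\overline{(K-\partial_{\bf e}^2\phi)(dK-\Delta\phi')}-2dK^2\ge-2dK^2 .
$$

Since $Q(0)=0$, it follows that

$$
\frac{Q(r)}r-Cr\le\frac{dQ}{dr}\le\frac{Q(2r)-Q(r)}r+Cr . \tag{15}
$$

Together with (13), these facts give $dQ/dr=\kappa_1\Sigma_2+O(\omega(r)+\ell/r)$. Here $\omega(r)\to0$ as $r\to0$, independently of $\nu$. Expanding $\hat B$ in (14), we arrive at

$$
\begin{aligned}
&D(r)=ar^2\,[1+O(r^2)]+\frac{b\nu}r\,[1+O(\omega(r)+\ell/r)],\\
&a=\frac{\mathbb E\int|\nabla^2F_k|^2}{4(d+2)\epsilon},\qquad b=\frac{d\,\kappa_1\Sigma_2}{2\epsilon}.
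\end{aligned}\tag{16}
$$

Given a small $\eta>0$, choose $R$ large and $r_0$ small, so that both relative errors are at most $\eta$ on $[R\ell,4r_0]$. The minimum of $ar^2+b\nu/r$ is $3a^{1/3}(b\nu/2)^{2/3}$. It is attained at $r=(b\nu/2a)^{1/3}$, which lies in this interval for small $\nu$.

It remains to exclude the other scales. For $r_0\le r\le1/2$, we have $\hat B(r)<B(0)$, because $B\le B(0)$ and $\Delta B(0)<0$. Then (14) and (15) give $D\ge c-C\nu$.

For $r\le R\ell$, take $k=\lceil R\ell/r\rceil$. The triangle inequality gives $Q(kr)\le k^2Q(r)$. Since $R\ell\le kr\le2R\ell$, we also have $Q(kr)\ge\kappa_1\Sigma_2\,kr/2$ for large $R$ and small $\nu$. Thus $Q(r)/r^2\ge c/\ell$, and (14) and (15) give $D\ge c/\ln Re$.

Since $\eta$ is arbitrary, (6) follows.

### 2.3 Local Slopes

An incorrect amplitude need not imply an incorrect exponent, so we examine the slopes separately. Both terms in (16) are convex in $\ln r$. For a sufficiently small fixed $\eta$, and $R\ell\le r\le r_0$,

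$$
D(4r)-2D(2r)+D(r)\ge8ar^2+\frac{b\nu}{8r}\ge c\,\nu^{2/3}. \tag{17}
$$

To transfer this to $Y_L$ and $Y$, introduce $\Phi_{ij}({\bf r})=\overline{u_iu_j\phi'+u_i'u_j'\phi}$, without averaging over ${\bf e}$. Because ${\bf u}=\nabla\phi$,

$$
\overline{\delta_ru_i\,\delta_ru_j\,\delta_ru_k}=\partial_k\Phi_{ij}+\partial_i\Phi_{jk}+\partial_j\Phi_{ik}.
$$

Let $\Phi_L$ and $\Phi_{\rm tr}$ be the spherical means of $e_ie_j\Phi_{ij}$ and $\Phi_{ii}$, and set $W=d\,\Phi_L-\Phi_{\rm tr}$. Then $Y_L=3\,d\Phi_L/dr$ and $T=d\Phi_{\rm tr}/dr$. By the divergence theorem, the spherical mean of $e_k\partial_i\Phi_{ik}$ is $d\Phi_L/dr+W/r$. Hence

$$
\frac Tr=\frac Yr-\frac23\frac{Y_L}r-\frac{2W}{r^2},\qquad r\frac d{dr}\Big(\frac W{r^2}\Big)=\frac{d+2}3\,\frac{Y_L}r-\frac Yr . \tag{18}
$$

By (18), the second difference of $T/r$ at the points $r,2r,4r$ is at most a constant times the sum of the oscillations of $Y_L/r$ and $Y/r$ on $[r,4r]$. Also $|Y_L|+|Y|\le Cr$ by (10).

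If both logarithmic slopes stay within $\delta$ of $1$ on $[r,4r]$, these oscillations are at most $C\delta$. Then (5) and (17) force $\delta\ge c\,\nu^{2/3}$. This completes the proof of Theorem 2.

## 3. Velocity Gradient Statistics

### 3.1 A Stability Estimate

Between kicks, (2) says that $\nu\Delta\phi=h$, where

$$
h=\partial_t\phi+\tfrac12|\nabla\phi|^2 .
$$

Thus $\nu^{n-1}(\Delta\phi)^n=h^{n-1}\Delta\phi$. The right-hand side does not contain the viscosity and is *linear* in second derivatives. This leads us to consider, for a function $G\in C^2(\mathbb R)$ and a coordinate direction ${\bf e}$,

$$
I_{\bf e}[\phi]=\int_\nu^1dt\int G(h)\,\partial_{\bf e}^2\phi\;d{\bf x}.
$$

Here $\phi$ need not solve any equation.

**Lemma 4.** *For smooth $\phi_1,\phi_2\in{\cal C}$,*

$$
|I_{\bf e}[\phi_1]-I_{\bf e}[\phi_2]|\le C\,\|\phi_1-\phi_2\|_\infty ,
$$

*where $C$ depends only on $G$, $\Lambda$ and $d$.*

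The proof uses the divergence structure of Hessian minors. The same structure underlies the continuity of Hessian measures and of smooth valuations on convex functions [22, 23].

*Proof.* Let $\psi=\phi_2-\phi_1$ and $\phi=\phi_1+\alpha\psi$, $0\le\alpha\le1$. Then $\phi\in{\cal C}$, so $h$ is bounded. Write ${\cal D}=\partial_t+\nabla\phi\cdot\nabla$, and denote derivatives along ${\bf e}$ by subscripts. Since $dh/d\alpha={\cal D}\psi$, integration by parts gives

$$
\frac{dI_{\bf e}}{d\alpha}=\Big[\int\psi\,G'(h)\,\phi_{ee}\,d{\bf x}\Big]_{t=\nu}^{t=1}+\iint\psi\,E,
$$

$$
E=-({\cal D}+\Delta\phi)\big(G'(h)\phi_{ee}\big)+\partial_{\bf e}^2G(h).
$$

The boundary term is at most $C\|\psi\|_\infty$, because $\phi_{ee}\le\Lambda$ has zero mean. In $E$, the third derivatives cancel, since $h_{ee}={\cal D}\phi_{ee}+|\nabla\phi_e|^2$. What remains is

$$
E=-G''(h)\,\big(\phi_{ee}\,{\cal D}h-h_e^2\big)-G'(h)\,\big(\phi_{ee}\,\Delta\phi-|\nabla\phi_e|^2\big). \tag{19}
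$$

Let $H$ be the space-time Hessian of $\phi$, and let $\chi=(\nabla\phi,1)$. Then $h_e=H(\chi,{\bf e})$ and ${\cal D}h=H(\chi,\chi)$. Define the minors
$$\mu_H(z,z')=H(z,z)H(z',z')-H(z,z')^2 .$$
The two brackets in (19) are $\mu_H({\bf e},\chi)$ and $\sum_j\mu_H({\bf e},{\bf e}_j)$.

Put $P=\Lambda I-H\ge0$, and let $\sigma_2$ denote the second elementary symmetric function of the eigenvalues. Then $0\le\mu_P(z,z')\le|z|^2|z'|^2\sigma_2(P)$. Since $\chi$ is bounded,

$$
|E|\le C\big(1+{\rm tr}\,P+\sigma_2(P)\big),\qquad \sigma_2(P)\le\sigma_2(H)+d\Lambda\,{\rm tr}\,P .
$$

Both ${\rm tr}\,H$ and $\sigma_2(H)$ are divergences. Explicitly,

$$
\iint{\rm tr}\,H=\Big[\int\partial_t\phi\,d{\bf x}\Big]_\nu^1,\qquad \iint\sigma_2(H)=\Big[\int\partial_t\phi\,\Delta\phi\,d{\bf x}\Big]_\nu^1 .
$$

Both are bounded on ${\cal C}$, so $\iint|E|\le C$. Integration over $\alpha$ proves the lemma. ∎

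### 3.2 Statistics of the Divergence

We now compare the viscous flow with smoothed versions of the inviscid one.

**Proposition.** *Let $\phi^\nu$ and $\phi^0$ evolve without forcing from admissible data, and let $\Delta_0$ be the $\|\cdot\|_*$ distance between these data. For $G\in C^2$ with $G(0)=0$,*

$$
\Big|\int_0^1\!\!\int G(\nu\Delta\phi^\nu)\,\Delta\phi^\nu\,d{\bf x}\,dt+\int_0^1\!\!\int_Js\,\gamma(s)\,d\sigma\,dt\Big|\le C(\ell+\Delta_0), \tag{20}
$$

*where $\gamma(s)=\int_0^1G\big(-\frac12\theta(1-\theta)s^2\big)\,d\theta$.*

*Proof.* By (10), the times $t\le\nu$ contribute $O(\nu)$ to each term.

On $[\nu,1]$, the function $\tilde\phi$ of Lemma 1 has $h=\nu\Delta\phi^\nu+d\nu/t$. By (10), the first term of (20) therefore differs from $\sum_jI_{{\bf e}_j}[\tilde\phi]$ by at most $C\nu+C\int_\nu^1(\nu/t)\,dt=O(\ell)$. After adding a constant to $\phi^0$, Lemma 2 and the non-expansion of distances give

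$$
|\tilde\phi-\phi^0|\le C(\ell+\Delta_0).
$$

Fix a coordinate direction ${\bf e}$ and define

$$
\phi_r({\bf x},t)=\int_0^1\phi^0({\bf x}+\theta r{\bf e},t)\,d\theta .
$$

Then $\phi_r\in{\cal C}$, $|\phi_r-\phi^0|\le Kr$, and $\partial_{\bf e}^2\phi_r=\delta_ru/r$ is bounded. Since $\partial_t\phi^0=-|{\bf u}|^2/2$ almost everywhere, $\phi_r$ has $h=-{\cal V}_r/2$. Here ${\cal V}_r({\bf x},t)$ is the variance of the vector ${\bf u}$ on the segment from ${\bf x}$ to ${\bf x}+r{\bf e}$.

Mollify $\phi_r$ in space and time, continuing the unforced evolution slightly past $t=1$. The mollified functions lie in ${\cal C}$ and converge uniformly. Their first derivatives and their second derivatives along ${\bf e}$ converge boundedly almost everywhere. Lemma 4 thus yields

$$
\Big|I_{\bf e}[\tilde\phi]-\int_\nu^1\!\!\int G(-{\cal V}_r/2)\,\frac{\delta_ru}r\,d{\bf x}\,dt\Big|\le C(\ell+\Delta_0+r).
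$$

Now use (11) with $\Xi=G(-{\cal V}_r/2)$. As $r\to0$, the variance ${\cal V}_r({\bf y}-\theta r{\bf e})$ tends to $\theta(1-\theta)s^2$ on $J$ and to $0$ off $J$. Because $G(0)=0$, the double integral tends to

$$
-\int_\nu^1dt\int_Js\,({\bf N}\cdot{\bf e})^2\,\gamma(s)\,d\sigma .
$$

Summing over the coordinate directions gives (20). ∎

### 3.3 Longitudinal Gradients and Dissipation

Let $g$ be a locally Lipschitz, rotation-invariant function of a symmetric matrix, positively homogeneous of degree $n\ge2$. Set $g_0=g(-{\bf e}\otimes{\bf e})$. We show that $g(\nabla{\bf u})$ can be replaced by a power of the divergence.

At a fixed time, put $\Pi=KI-\nabla^2\phi^\nu\ge0$ and $\tau={\rm tr}\,\Pi=dK-\Delta\phi^\nu$. Let $\pi_1$ be the largest eigenvalue of $\Pi$. Then

$$
\sigma_2(\Pi)\ge\pi_1(\tau-\pi_1)\ge\tau(\tau-\pi_1)/d .
$$

So $\Pi$ is within $C\sigma_2(\Pi)/\tau$ of a nonnegative rank-one matrix of trace $\tau$. By homogeneity,

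$$
|g(\nabla{\bf u})-g_0\tau^n|\le C\big[(1+\tau)^{n-1}+\tau^{n-2}\sigma_2(\Pi)\big].
$$

Take $G(h)=-h$ if $n=2$, and $G(h)=|h|^{n-1}$ if $n\ge3$. In both cases $G\in C^2$ and $\gamma(s)=\beta_ns^{2n-2}$. Also, $\nu^{n-1}\tau^n$ differs from $-G(\nu\Delta\phi^\nu)\Delta\phi^\nu$ by at most $C\nu^{n-1}(1+\tau)^{n-1}$.

Since $\nu(1+\tau)\le C$ by (10), we obtain

$$
\big|\nu^{n-1}g(\nabla{\bf u})+g_0\,G(\nu\Delta\phi^\nu)\,\Delta\phi^\nu\big|\le C\nu\big(1+\tau+\sigma_2(\Pi)\big). \tag{21}
$$

On the torus, $\int\tau=dK$ and $\int\sigma_2(\Pi)=\binom d2K^2$. The right-hand side of (21) therefore integrates to $O(\nu)$.

Apply (20) to one period of the stationary flows, take expectations, and use (12) to bound $\mathbb E\Delta_0$. The result is

$$
\nu^{n-1}\,\overline{g(\nabla{\bf u})}=g_0\,\beta_n\Sigma_{2n-1}+O(\ell). \tag{22}
$$

For the longitudinal derivative, $g$ is the spherical mean of $|{\bf e}\cdot\nabla{\bf u}\cdot{\bf e}|^n$, and $g_0=\kappa_{2n}$. By (13), $\kappa_{2n}\Sigma_{2n-1}=A_{2n-1}$, which gives (3). For the dissipation, take $g=|\nabla{\bf u}|^{2n}$, for which $g_0=1$. This gives (4). The statement on the local exponent follows from $A_{2n-1}>0$. Theorem 1 is proved.

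### 3.4 Optimality and Comparison with Existing Theories

The logarithm in (20) cannot be removed. Take $d=1$ and $G(h)=-h$. Choose smooth periodic data with $\phi_0''\ge-1$ and $\phi_0=-x^2/2$ for $|x|\le1/4$, the same for both flows.

There are no shocks for $t<1$, so the second term of (20) vanishes. With $z=(1-t)/4$, the inviscid potential is $-x^2/[2(1-t)]$ for $|x|\le z$. By Lemma 2, whenever $1-t\ge C\ell$,

$$
\int_{-z}^z(z-|x|)\,\partial_xu^\nu\,dx=\phi^\nu(z)-2\phi^\nu(0)+\phi^\nu(-z)\le-\frac{1-t}{32}.
$$

The Cauchy–Schwarz inequality gives $\int(\partial_xu^\nu)^2dx\ge c/(1-t)$. Hence $\nu\iint(\partial_xu^\nu)^2\ge c\,\ell$ for small $\nu$.

Table 1 compares Theorem 1 with the three predictions examined in [3].

**Table 1.** Exponents of $M_n\sim Re^{\rho_n}$ and $\overline{{\cal E}^n}\sim Re^{d_n}$. The predictions are evaluated with $\zeta_p=1$ for $p>1$, as given by (13).

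| | $\rho_n$ | $d_n$ | Orders of increments entering $\overline{{\cal E}^n}$ |
|---|---|---|---|
| Theorem 1 | $n-1$ | $n-1$ | $4n-1$ |
| Multifractal formalism [1] | $n-1$ | $n-1$ | $4n-1$ |
| Theory of [2] | $n-1$ | $n-1$ | $4n$ and $4n+1$ |
| Refined similarity at the Kolmogorov scale | – | $3(n-1)/4$ | $3n$ |

The first two predictions give the correct exponents, so the exponents alone cannot distinguish them. The amplitude in (3) belongs to the order $p=2n-1$. This is the order selected by Nelkin's condition $p+\zeta_p=2n$.

## 4. Summary and Discussion

For stationary kicked Burgers turbulence in any dimension, we have proved that gradient moments become asymptotic before the inertial range does. The errors in their exponents and amplitudes are $O(Re^{-1}\ln Re)$. The smallest error of the third-order law is of exact order $Re^{-2/3}$, and the third-order local slopes obey a lower bound of the same order.

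This establishes, for this flow, the behaviour proposed in [3], and it goes beyond exponents. Equation (3) recovers the inertial-range amplitudes at infinite Reynolds number from gradients measured at finite Reynolds number. Equation (20) gives the same rate for smooth statistics of the scaled divergence. Compared with the single-shock expansion of [12], the result covers arbitrary formation and merging of shocks, random forcing, and higher dimensions.

The results have several limits. The constant in (3) depends on the order and on the inviscid convergence in (I), and we have not evaluated it. The theorems therefore compare rates and do not identify a particular Reynolds number at which scaling begins. The logarithm is necessary for general initial data, but we do not know whether it is necessary in the stationary state. Theorem 2 concerns third-order moments in physical space and does not address extended self-similarity. We have not treated white-in-time forcing.

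Finally, the proof uses the one-sided Hessian bound (10) and the identity $\nu\Delta\phi=h$. Neither is available for incompressible flow, so the disagreement between [3] and [7] is not settled here. Our results show that the ordering proposed in [3] does occur in an intermittent, three-dimensional, nonlinear flow.
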